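# Cutting off deformations of 2–complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Andrews–Curtis conjecture, in its form for maps, says that every simple homotopy equivalence of finite 2–complexes is homotopic to a deformation through 2–complexes. A deformation, unlike a homotopy equivalence, can be performed on part of a covering space and left undone on the rest. We draw two conclusions from this. First, the conjecture is incompatible with additivity of deficiency for the groups behind the D(2) problem. In particular either it fails for an explicit self-map of a complex with five 1–cells and four 2–cells, or the free powers of Epstein's group (Z/2×Z)∗(Z/3×Z) have deficiency tending to infinity. Second, after adding a single 2–sphere, simple homotopy equivalent 2–complexes with positive first Betti number become deformation equivalent in all large cyclic covers. The conjecture itself is not settled.

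## 1 Introduction

One motive for studying field theories on 2–complexes and their thickenings is the hope of distinguishing simple homotopy from deformation [Q1, Q2]. The statement at issue, as formulated in [BM, 1.1], is the following.

**Conjecture.** *Every simple homotopy equivalence of finite 2–complexes is homotopic to a 2–deformation.*

This is the absolute case of the statement that Wall [Wa] proved in higher dimensions. There is a weaker form, asking only that some deformation exist.

Sadofschi Costa [SC] has recently disproved the relative versions, in which a subcomplex is held fixed. His complexes deform to a point once the subcomplex is released, so they leave the absolute problem untouched. Barmak's example [B] concerns a smaller set of moves, in which new generators are not allowed.

A neighbouring problem has also been resolved. Wall's D(2) problem has a negative answer [O, BBMN, I]. So there are finite 2–complexes from which a sphere splits off homotopically, although what remains is not homotopy equivalent to a 2–complex. Our first result connects the two problems.

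Say that a finite connected 2–complex K₀ with fundamental group Γ has a *split sphere* if some ξ ∈ π₂K₀ generates a free direct summand of the cellular 2–chains of the universal cover. Dragging ξ once around an added circle defines a simple self-equivalence of K₀∨S¹. We call it the *rotation* (2.2). Write def for deficiency, so that def Γ ≥ 1−χ(K₀), and write Γ^{∗n} for the free product of n copies of Γ.

**Theorem A.** *Suppose K₀ has a split sphere and the rotation is homotopic to a 2–deformation. Then there is ε > 0 such that*

  def(Γ^{∗n}) ≥ (1−χ(K₀)+ε) n

*for all sufficiently large n.*

The evident presentation of Γ^{∗n} gives this with ε = 0. So the conjecture predicts presentations that are better than the evident ones by a linear amount.

**Corollary B.** *Let p, q ≥ 2 be coprime, let E = (Z/p×Z)∗(Z/q×Z), and let K₀ be the complex of*

  ⟨a, s, b, t | a^p, [a,s], b^q, [b,t]⟩.

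*Either the rotation of K₀∨S¹ is a counterexample to the Conjecture, or def(E^{∗n}) grows linearly in n.*

The question whether E has positive deficiency goes back to Epstein [E]. Free products of this kind were studied as candidates for a relation gap by Gruenberg–Linnell [GL] and Bridson–Tweedale [BT]. The same alternative arises from every counterexample to the D(2) problem (3.3).

The second result is positive, and concerns the weaker form of the conjecture. It is classical that simple homotopy equivalent 2–complexes become deformation equivalent after wedging with enough 2–spheres. In cyclic covers the number of spheres needed does not grow with the degree.

**Theorem C.** *Let K and K′ be simple homotopy equivalent finite connected 2–complexes with b₁ > 0. There are an isomorphism π₁K ≅ π₁K′ and, for each epimorphism φ: π₁K → Z, an integer P with the following property. For every n, the n–fold cyclic covers determined by φ satisfy*

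  Kₙ ∨ P S² *2–deforms to* K′ₙ ∨ P S².

*In particular, for n ≥ P the n–fold cyclic covers of K∨S² and K′∨S² are related by a 2–deformation.*

**What is not proved.** These results fall short of a disproof of the Conjecture. That would follow from def(E^{∗n}) = 0 for infinitely many n, or from the corresponding statement for any one of the examples in 2.3. I expect such a statement to hold, but I have not proved it. It is not a formal matter, since deficiency fails to be additive for some free products of finite groups [HLM].

Section 2 defines rotations and gives examples. Section 3 cuts off a deformation in an infinite cyclic cover and proves Theorem A. Section 4 proves Theorem C.

The cutting-off device is a nonabelian version of a familiar one. In the Bass–Heller–Swan theorem [BHS] and in bounded K–theory [P], an automorphism over a Laurent ring is truncated to produce a class in K₀. Here the truncation produces an actual presentation.

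## 2 Split spheres and rotations

### 2.1 Conventions

Following [BM], a *2–deformation* is a finite composite of cell-preserving homeomorphisms and moves of two kinds:

1. an elementary expansion or collapse whose larger cell has dimension at most 2;
2. replacement of K°∪_α e² by K°∪_β e², where a homotopy from α to β in K° is given.

Each move comes with a homotopy equivalence. In (1) this is the inclusion or a retraction. In (2) it is the identity on K° and uses the given homotopy on a collar of the cell. Two finite 2–complexes are related by a 2–deformation exactly when they are related by a 3–deformation in Whitehead's sense [Wr; HM].

Modules are left modules. We write C₂(K) for the cellular 2–chains of the universal cover of K, and identify π₂K with the cycles in C₂(K).

### 2.2 Definition

A *split sphere* in K₀ is a pair (ξ, c), where ξ ∈ π₂K₀ and c: C₂(K₀) → ZΓ is a homomorphism with c(ξ) = 1.

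Put K = K₀∨S¹, with the wedge point a vertex. Then π = π₁K = Γ∗⟨g⟩ and C₂(K) = Zπ ⊗_Γ C₂(K₀). We extend c to C₂(K) by linearity.

The *rotation* f: K → K is the identity on the 1–skeleton. On a 2–cell e it pinches off a sphere and maps that sphere by c(e)(g−1)ξ ∈ π₂K. On C₂(K) it therefore induces

  x ↦ x + c(x)(g−1)ξ.  (∗)

**Lemma.** *The rotation is a simple homotopy equivalence, and induces the identity on π₁.*

*Proof.* We have C₂(K) = ker c ⊕ Zπ·ξ. The map (∗) is the identity on ker c and takes ξ to gξ. So it is an automorphism, and its class in K₁(Zπ) is that of the group element g. The map f is the identity on the 1–skeleton and an isomorphism on the chains of the universal cover, so it is a homotopy equivalence. Its torsion is the image of g in the Whitehead group, which is zero. ∎

### 2.3 Examples

**2.3.1 Epstein's groups.** Let K₀ be as in Corollary B, with the convention [a,s] = asa⁻¹s⁻¹. Let α and β be the 2–cells attached along a^p and [a,s], and put N = 1+a+⋯+a^{p−1}. Fox calculus gives

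  ∂α = N e_a,  ∂β = (1−s)e_a + (a−1)e_s.

Set

  ξ₁ = pN·β + ((p−N) + (s−1)N)·α.

We have N² = pN and N(a−1) = 0, and N commutes with s. Hence

  ∂ξ₁ = p(1−s)N e_a + p(s−1)N e_a = 0.

Define c₁ by c₁(β) = 1 and c₁(α) = p−N, and let it vanish on the other two cells. Since N(p−N) = 0 and (p−N)² = p(p−N),

  c₁(ξ₁) = pN + p(p−N) = p².

The second free factor gives ξ₂ and c₂ in the same way, with c₂(ξ₂) = q². Also c₁(ξ₂) = c₂(ξ₁) = 0. Choose integers u, v with up²+vq² = 1. Then (ξ₁+ξ₂, uc₁+vc₂) is a split sphere.

This is a form of the known fact that the relation module of this presentation needs fewer generators than there are relators; compare [GL, BT].

**2.3.2 Two-generator examples.** The complex of ⟨x, t | x^{pq}, [x^p, tx^qt⁻¹]⟩ has a split sphere. Indeed the proof of [BBMN, Corollary B] exhibits a cycle that belongs to a basis of C₂. Ivanov's complex ⟨h, t | S_Γ, h⁶⟩ also has one, by [I, Theorem 2.2(d)]. In both cases χ(K₀) = 1.

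**2.3.3 Wedge summands.** Suppose K₀ ≃ X∨S² for some complex X. Let ξ be the class of the sphere. Let c be a cellular cocycle representing the class in H²(K₀; ZΓ) pulled back from the cochain dual to that sphere. Then (ξ, c) is a split sphere.

## 3 Cutting off a deformation

### 3.1 Interpolation

Let K̂ be a connected infinite cyclic cover of a finite complex. Choose an integer height for each cell, raised by 1 under the generating deck transformation. A *positive end* of K̂ is a subcomplex that contains all cells of sufficiently large height and no cells of sufficiently small height. A *negative end* is defined in the same way with the directions reversed.

**Lemma.** *Let h: K → K′ be a 2–deformation, and let ĥ: K̂ → K̂′ be a lift to corresponding infinite cyclic covers. There are a 2–complex Y and a homotopy equivalence H: K̂ → Y such that:*

1. *Y contains, as disjoint subcomplexes, a negative end of K̂ and a positive end of K̂′, and has only finitely many other cells;*
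2. *H is the inclusion on some negative end of K̂, and agrees with ĥ on some positive end.*

*Proof.* Use induction on the number of moves, starting with Y = K̂ and H the identity. Suppose Y has been constructed for the moves leading to a complex L, so that Y contains a positive end of L̂. Let L → L′ be the next move.

Its lift to L̂ consists of one move for each integer j. The j-th move involves a finite subcomplex: the cells added, removed or reattached, their boundaries, and in case (2) the lifted homotopy. These finite subcomplexes are translates of one another. Choose j₀ so that for j ≥ j₀ they lie in the positive end of Y, together with all cells of L̂ meeting them, and miss the finitely many cells of Y outside the two ends.

Perform the moves with j ≥ j₀ simultaneously on Y. This is legitimate in each case.

- For an expansion, the new pairs of cells are attached to the old complex independently.
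- For a collapse, each lifted face is free in L̂, and so in Y by the choice of j₀. Different lifts remove different cells, and all are attached to the part that remains.
- For a move of type (2), the homotopy lies in the complement of the cell being moved. Its lifts therefore miss the interiors of all lifts of that cell.

We obtain a homotopy equivalence Y → Y′. It is the identity on a negative end and agrees with the lifted move on a positive end. The complex Y′ contains a positive end of L̂′, and only finitely many of its cells lie outside the two ends. Composing with H completes the induction. ∎

Dimension is the point of this lemma. A general simple homotopy equivalence can be interpolated in the same way, but the transition region then contains cells of dimension greater than 2.

### 3.2 Proof of Theorem A

Let K = K₀∨S¹, and suppose the rotation f is homotopic to a 2–deformation h: K → K. Take the infinite cyclic cover in which g is the generating deck transformation and Γ lifts. It is a line with a copy K_j of K₀ attached at each integer j. Thus

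  π₁K̂ = ∗_j Γ_j,  H₂(K̂; Z) = ⊕_j H₂(K_j; Z).

Let f̂ be the lift of f that is the identity on the 1–skeleton. Lift the homotopy between f and h, and let ĥ be the resulting lift of h. The lifted homotopy changes heights by a bounded amount.

**The action on homology.** Composing c with the augmentation gives a homomorphism c̄: H₂(K₀; Z) → Z. It takes the Hurewicz image ξ̄ of ξ to 1. So

  H₂(K₀; Z) = A ⊕ Zξ̄,  where A = ker c̄.

Write A_j and ξ_j for the copies in H₂(K_j; Z). By (∗), for x ∈ H₂(K_j; Z) we have

  f̂_*(x) = x + c̄(x)(ξ_{j+1} − ξ_j).

So f̂_* fixes each A_j pointwise and takes ξ_j to ξ_{j+1}.

**The finite piece.** Apply Lemma 3.1 to ĥ. For an integer b, let K̂_{≥b} be the half-line [b,∞) together with its attached copies of K₀, and define K̂_{≤−b} similarly. Choose b so large that the following hold.

- Y is the union of K̂_{≤−b}, a finite connected 2–complex Z, and K̂_{≥b}. The outer two are disjoint, and they meet Z only in the vertices −b and b respectively.
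- For j ≤ −b, the map H|K_j is the inclusion.
- For j ≥ b−1, the map H|K_j is homotopic in Y to f̂|K_j. The image of the latter lies in the positive end common to K̂ and Y.

The last condition can be met because H = ĥ near the positive end, and the homotopy from ĥ to f̂ has bounded tracks. Put n = 2b−1.

**Its fundamental group.** By van Kampen's theorem, π₁Z is the quotient of π₁Y by the normal closure of the groups of the copies K_j ⊂ Y with |j| ≥ b.

Since f̂ is the identity on the 1–skeleton, H_* takes Γ_j to a conjugate of the group of K_j ⊂ Y for each such j. As H_* is an isomorphism,

  π₁Z ≅ (∗_j Γ_j) / ⟨⟨Γ_j : |j| ≥ b⟩⟩ ≅ Γ^{∗n}.

**Its homology.** Similarly, H₂(Z; Z) is the quotient of H₂(Y; Z) by the homology of the two outer pieces. Under the isomorphism H_*, the homology of K̂_{≤−b} corresponds to

  ⊕_{j≤−b} (A_j ⊕ Zξ_j).

The homology of K̂_{≥b} corresponds to

  (⊕_{j≥b} A_j) ⊕ (⊕_{j≥b−1} Zξ_j),

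since H_* takes ξ_j to the class ξ_{j+1} in Y when j ≥ b−1. The second sum includes ξ_{b−1}, and this is where a sphere is lost. We get

  H₂(Z; Z) ≅ Aⁿ ⊕ Z^{n−1},  so  b₂(Z) = n·b₂(K₀) − 1.

**Conclusion.** Also b₁(Z) = n·b₁(K₀). Put d = 1−χ(K₀) = b₁(K₀)−b₂(K₀). Then

  1 − χ(Z) = nd + 1.

Collapsing a maximal tree in Z gives a presentation of Γ^{∗n} with deficiency nd+1.

For general m, write m = kn+r with 0 ≤ r < n, and take the wedge of k copies of Z and r copies of K₀. This gives

  def(Γ^{∗m}) ≥ md + ⌊m/n⌋.

The theorem follows with ε = 1/(2n). ∎

Corollary B follows from Theorem A, Lemma 2.2 and Example 2.3.1, where χ(K₀) = 1. The matching upper bound def(E^{∗n}) ≤ b₁(E^{∗n}) = 2n shows that the growth is linear.

### 3.3 Relation to the D(2) problem

Let X be a finite connected D(2) complex that is not homotopy equivalent to a finite 2–complex. By a theorem of Cohen [C], X∨kS² is homotopy equivalent to a finite 2–complex for some k. Choose k minimal, so k ≥ 1, and let K₀ be the resulting 2–complex. It has a split sphere by 2.3.3.

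**Proposition.** *If the Conjecture holds, then for all large n there is a finite 2–complex with fundamental group (π₁X)^{∗n} whose Euler characteristic is smaller than that of the wedge of n copies of K₀.*

*Proof.* By Lemma 2.2 and the Conjecture, the rotation is homotopic to a 2–deformation. Now apply Theorem A. ∎

For the complexes of 2.3.2 the group has deficiency zero ([BBMN], using [O], and independently [I]). The Conjecture thus predicts that these groups have free powers of arbitrarily large deficiency.

## 4 Finite covers

### 4.1 Reduction to slides

We use two standard results; see [HM], and also [Wr, Q1].

1. If K and K′ are simple homotopy equivalent finite 2–complexes, then K∨NS² 2–deforms to K′∨NS² for some N.
2. Two presentation complexes are related by a 2–deformation if and only if the presentations are related by the following moves: inverting or conjugating a relator; multiplying a relator by another; changing the basis of the free group; and adding or deleting a new generator y together with the relator y.

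In (2), all new generators may be added at the outset and never deleted. Changes of basis may be postponed to the end and absorbed into the final presentation. Inversion, conjugation and reordering of relators do not change the complex, and these too may be postponed.

Since 2–deformations lift to finite covers, we may therefore assume the following. The complexes K and K′ come from presentations ⟨x | r⟩ and ⟨x | r′⟩ on the same generators. There is a sequence of T *slides*

  u_j ↦ u_j · w u_l^{±1} w⁻¹  (j ≠ l)

that starts from the tuple r followed by N trivial words. It ends at the tuple r′ followed by N trivial words, up to order, inversion and conjugation.

This identifies π₁K with π₁K′. We regard φ as a homomorphism on the free group.

### 4.2 Proof of Theorem C

The n–fold cyclic covers of all these presentation complexes have the same 1–skeleton, with vertices i ∈ Z/n. They have a 2–cell (j,i) attached along the lift of u_j at each vertex i.

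The m-th slide lifts to n slides. In the one labelled (m,i), the cell (j,i) slides over the cell (l, i+φ(w)).

Let D be the largest value of |φ(w)| among the T slides, and put C = D+1. Let |i| be the distance from i to 0 in the cycle Z/n.

**A schedule.** Perform the slide (m,i) at time |i|+Cm, taking simultaneous slides in any order.

This slide changes a cell at i and uses a cell at a vertex i′, where |i| and |i′| differ by at most D. Since C > D, at that time all slides at i and i′ with number less than m have been performed, and none with number greater than m has. Slides with number m do not change the cell being used, because j ≠ l.

So each slide finds its two cells attached exactly as in the lifted sequence. The end result is the cover of the final presentation complex.

**Reusing spheres.** The cells at vertex i are changed or used only at times in the interval

  I_i = [ |i|, |i| + C(T+1) ).

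Before this interval, N of the cells at i are attached along the trivial word. The same is true after it. Such a cell is a wedge summand S², and a move of type (2) carries it to any vertex we like.

Each value of |i| is taken at most twice. So at any time at most 2C(T+1) vertices i have that time in I_i. Put

  P = 2NC(T+1),

and start with Kₙ and a reserve of P spheres. At each integer time do the following, in order:

1. each vertex whose interval has just ended returns its N trivial cells to the reserve;
2. each vertex whose interval is beginning takes N spheres from the reserve;
3. the slides scheduled for that time are performed.

The reserve is never overdrawn, and at the end it is full again. This is a 2–deformation from Kₙ∨PS² to K′ₙ∨PS², and P does not depend on n.

Finally, the n–fold cover of K∨S² is Kₙ with n spheres attached, and likewise for K′. For n ≥ P, use P of these spheres as the reserve. ∎
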